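\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Holme's theorem off a small subset]
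{Holme's embedding theorem for flexible varieties off a small subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Holme, an affine variety $Z$ is isomorphic to a closed
subvariety of $\A^n$ as soon as $n\ge\max(2\dim Z+1,\dim TZ)$. Kaliman
showed that such a $Z$ has an injective immersion into every smooth
flexible quasi-affine variety $X$ of dimension $n$, and asked whether it
has a closed embedding. We prove that every such $X$ contains a closed
subset $S$ of dimension at most $(n-3)/2$, independent of $Z$, such that
all these varieties $Z$ have closed embeddings into $X\setminus S$. We
also show that in this range every finite morphism $Z\to X$ deforms to a
closed embedding, and that Kaliman's question has a positive answer
Zariski locally on $Z$. Whether $S$ can always be taken empty remains
open for $n\ge5$.
\end{abstract}

\subjclass[2020]{14R20, 14E25}
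\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.
The letter $X$ is reserved for a smooth irreducible quasi-affine variety
of dimension $n\ge2$; other varieties may be singular or reducible. We
write $\SAut(X)$ for the group of automorphisms generated by all
$\G_a$-actions on $X$. One calls $X$ \emph{flexible} if the velocity
vectors of these actions span every tangent space of $X$ \cite{AFKKZ}.
Among the flexible varieties are
\begin{enumerate}[-]
\item semisimple groups and their quasi-affine homogeneous spaces;
\item the smooth loci of affine toric varieties without torus factors;
\item the smooth loci of suspensions $uv=f(x)$ over flexible affine
varieties;
\item complements of closed subsets of codimension $\ge2$ in any of these;
\end{enumerate}
see \cite{AFKKZ,AKZ,FKZ}.

For a variety $Z$ let $TZ=\Spec\Sym\Omega_Z$ be the union of its Zariski
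tangent spaces, and put
$$
\ED(Z)=\max\,(2\dim Z+1,\ \dim TZ).
$$
Let us call $X$ \emph{universal} if every affine variety $Z$ with
$\ED(Z)\le n$ admits a closed embedding into $X$. Holme's theorem
\cite[Theorem 7.4]{Ho}, found again in \cite{Ka1} and \cite{Sr}, says
that $\A^n$ is universal. Kaliman \cite[Theorem 3.7]{Ka3} proved that
every such $Z$ admits an injective immersion into every flexible $X$ of
dimension $n$. He asked in the same place whether all flexible varieties
are universal. We show that they are, after a subset of less than half
the dimension has been removed. A more precise statement is given in
Section \ref{sec1}.

\begin{thm}\label{thm0}
Every smooth flexible quasi-affine variety $X$ of dimension $n\ge2$
contains a closed subset $S$, empty or of dimension at most $(n-3)/2$,
such that $X\setminus S$ is universal. For $n\le4$ one can take
$S=\varnothing$.
\end{thm}

The variety $X\setminus S$ is again flexible and has the same regular
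functions as $X$. In particular every affine $Z$ with $\ED(Z)\le n$ is
isomorphic to a locally closed subvariety of $X$. An injective immersion
does not give this, since its image may contain limit points of its own
ends. Concerning $X$ itself, we show that it is universal if and only if
it receives a finite morphism from $\A^{\lfloor(n-1)/2\rfloor}$
(Corollary \ref{criterion}). We also show that every finite subset of $Z$
has an affine neighborhood admitting a closed embedding into $X$
(Theorem \ref{local}).

These results stop short of a complete answer to Kaliman's question: for
$n\ge5$ we do not prove that $S$ can be taken empty. No intermediate
improvement of the bound is possible, however. If some $S$ of dimension
less than $\lfloor(n-3)/2\rfloor$ works for $X$, then so does the empty
set; see Remark \ref{purity}.

Closed embeddings were constructed earlier for particular targets. Feller
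and van Santen \cite{FS} embedded smooth affine varieties $Z$ into simple
groups of dimension $>\ED(Z)$. Kaliman \cite{Ka4,Ka5} proved that special
linear and symplectic groups are universal, and treated products
$Y\times\A^m$ with $Y$ flexible and $m\ge\dim Z-1$. By
\cite[Theorem 3.2]{Ka3}, closed embeddings can be carried along a finite
morphism whose source is flexible of dimension $\ge\ED(Z)$. Our criterion
needs only a source of dimension $\dim Z$. The holomorphic counterpart of
Kaliman's question, for Stein targets with the density property, was
settled by Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW}.

In Section \ref{sec1} we state the main result, Theorem \ref{main}, and
recall what is needed about flexible varieties. Section \ref{sec2} deals
with double points and ramification, and Section \ref{sec3} with
properness. The two are put together in Section \ref{sec4}.

Here is an outline of the argument. We change a morphism $\vp\colon W\to X$
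by moving each point $\vp(w)$ along a $\G_a$-orbit for a time $f(w)$. Such
\emph{shears}, taken along a general conjugate of a fixed action, remove
double points and ramification. This part is a general position argument
of the kind used in \cite{Ka2,Ka3,Ku}. The difficulty is that a shear
usually destroys properness. It preserves properness if $f$ is integral
over the invariants of the action (Proposition \ref{proper}). The quotient
map of the action need not be finite on $W$, so not every $f$ has this
property. Still, by Zariski's Main Theorem there are enough such functions
to separate two given points or to detect a given tangent vector
(Proposition \ref{conductor}). Hence finite morphisms deform to closed
embeddings. We apply this to a finite completion of a quasi-finite
morphism $\A^d\to X$, where $d=\lfloor(n-1)/2\rfloor$, and let $S$ be the
image of the boundary. Then $\A^d$ is closed in $X\setminus S$, which is
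flexible by a theorem of Flenner, Kaliman and Zaidenberg \cite{FKZ}. By
Noether normalization every $Z$ in question is finite over $X\setminus S$,
and we deform once more.

\section{Main theorem}\label{sec1}

\subsection{Shears and the main result}
A variety is a reduced separated scheme of finite type over $\kk$. Points
are closed points, and the empty set has dimension $-\infty$.

\begin{nota}
Let $A=\cO(X)$. A nontrivial $\G_a$-action $U$ on $X$ has a velocity field
$\de$, which is a nonzero locally nilpotent derivation of $A$. We write
$u(t)=\exp(t\de)$ for the flow and $\de_x$ for the value of $\de$ at $x$.
If $\de_x=0$ then $x$ is fixed, and otherwise the stabilizer of $x$ is
trivial. A \emph{local slice} is a function $z\in A$ such that $h=\de z$
is nonzero and $\de h=0$. It exists by local nilpotency, and it satisfies
\begin{equation}\label{slice}
z(u(t).x)=z(x)+t\,h(x).
\end{equation}
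\end{nota}

\begin{defi}
Let $\vp\colon W\to X$ be a morphism and $f\in\cO(W)$. The \emph{shear} of
$\vp$ along $U$ with time $f$ is the morphism
$$
\vp^f\colon W\to X,\qquad \vp^f(w)=u(f(w)).\vp(w).
$$
It is a shear \emph{relative to} a closed subscheme $Z_0\subseteq W$ if
$f$ lies in the ideal of $Z_0$. We write $\psi\sim_{Z_0}\vp$ if $\psi$ is
obtained from $\vp$ by finitely many shears relative to $Z_0$, along
arbitrary $\G_a$-actions on $X$.
\end{defi}

If $\psi\sim_{Z_0}\vp$ then $\psi|Z_0=\vp|Z_0$. Multiplying all the times
by one parameter gives a homotopy $W\times\A^1\to X$ from $\vp$ to $\psi$
which is constant on $Z_0$.

\begin{thm}\label{main}
Let $X$ be a smooth flexible quasi-affine variety of dimension $n\ge2$,
and let $Z$ be a quasi-affine variety with $\ED(Z)\le n$. Let
$\vp\colon Z\to X$ be a morphism whose restriction to a closed subscheme
$Z_0\subseteq Z$, possibly empty, is a closed embedding.
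\begin{enumerate}[(a)]
\item There are a morphism $\psi\sim_{Z_0}\vp$ and a closed subset
$S\subseteq X$ with $\dim S<\dim Z$ such that $\psi$ is a closed embedding
of $Z$ into $X\setminus S$.
\item If $\vp$ is finite, then there is a closed embedding
$\psi\colon Z\hookrightarrow X$ with $\psi\sim_{Z_0}\vp$.
\end{enumerate}
\end{thm}

Instead of shrinking the target one can shrink the source.

\begin{thm}\label{local}
Let $X$ be as in Theorem \ref{main} and let $Z$ be an affine variety with
$\ED(Z)\le n$. Then every finite subset of $Z$ lies in a principal open
subset of $Z$ which admits a closed embedding into $X$.
\end{thm}

\subsection{Transitivity and general position}
From now on $X$ is flexible and $G=\SAut(X)$. We use the following known
facts. Part (a) is proved in \cite{AFKKZ} for affine varieties and is
extended to quasi-affine ones in \cite[\S1.2]{FKZ}. Part (b) is
\cite[Theorem 0.1]{FKZ}.

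\begin{thm}\label{known}
\begin{enumerate}[(a)]
\item The group $G$ acts $m$-transitively on $X$ for every $m$. The image
of the stabilizer of a point $x$ in the linear group of $T_xX$ is
$\SL(T_xX)$.
\item If $S\subseteq X$ is closed of codimension $\ge2$, then
$X\setminus S$ is flexible.
\end{enumerate}
\end{thm}

By (a) the group $G$ is transitive on each of the smooth irreducible
varieties
$$
M_0=X,\qquad M_1=(X\times X)\setminus\text{diagonal},\qquad
M_2=TX\setminus\text{zero section}.
$$
The next lemma is a form of the Kleiman type transversality theorem of
\cite[\S1]{AFKKZ}. We need it for the three spaces at once, so we include
a proof.

\begin{lem}\label{kleiman}
For $i=0,1,2$ let $\alpha_i\colon N_i\to M_i$ be a morphism of varieties
and let $R_i\subseteq M_i$ be a constructible subset. Then there is
$g\in G$ such that
$$
\dim\alpha_i^{-1}(g.R_i)\le\dim N_i+\dim R_i-\dim M_i,\qquad i=0,1,2.
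$$
\end{lem}

\begin{proof}
Let $M$ be one of the $M_i$ and let $m\in M$. For $\G_a$-actions
$U_1,\dots,U_s$ on $X$ and $t\in\A^s$ put $g_t=u_s(t_s)\cdots u_1(t_1)$.
Choose the actions so that the closure of $\{g_t.m : t\in\A^s\}$ has the
largest possible dimension. This irreducible set is then stable under
every $\G_a$-action, so it equals $M$. Hence $t\mapsto g_t.m$ is
submersive somewhere. Its partial derivatives are velocity vectors of
conjugates of the $U_j$. Thus velocity vectors span the tangent space of
$M$ at one point, and by transitivity at all points. By quasi-compactness
we can now choose $U_1,\dots,U_s$ anew, so that their velocity vectors
span all tangent spaces of $M_0$, $M_1$ and $M_2$.

For $m\in M$ let $C_m\subseteq\A^s$ be the closed set where
$t\mapsto g_t.m$ is not submersive. It misses the origin, so
$\dim C_m\le s-1$. Put $r=2n+1$, and for
$\bt=(t^{(1)},\dots,t^{(r)})\in\A^{rs}$ let
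$g_\bt=g_{t^{(r)}}\cdots g_{t^{(1)}}$. If $\bt\mapsto g_\bt.m$ is not
submersive at $\bt$, then
$$
t^{(j)}\in C_{m_{j-1}}\quad\text{for all }j,\qquad\text{where }
m_0=m,\quad m_j=g_{t^{(j)}}.m_{j-1}.
$$
So the pairs $(\bt,m)$ at which submersivity fails form a set of dimension
at most $r(s-1)+2n<rs$. Consequently there is a dense open set
$\Omega\subseteq\A^{rs}$ on which all the maps $\bt\mapsto g_\bt.m$, with
$m$ in any $M_i$, are submersive.

Projecting to $R_i\times N_i$ we see that the set
$$
\{(\bt,m,y)\in\Omega\times R_i\times N_i : g_\bt.m=\alpha_i(y)\}
$$
has dimension at most $rs+\dim R_i+\dim N_i-\dim M_i$. Its fiber over
$\bt$ maps onto $\alpha_i^{-1}(g_\bt.R_i)$. Hence $g=g_\bt$ has the
required property for general $\bt$.
\end{proof}

\section{Shears, double points, and ramification}\label{sec2}

The aim of this section is Proposition \ref{monotone}, by which a general
shear creates neither double points nor ramification.

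\begin{nota}\label{setup}
Let $W$ be a quasi-affine variety with $2\dim W+1\le n$, and let
$Z\subseteq W$ be an open subset with $\dim TZ\le n$. No condition is put
on the tangent spaces of $W$ outside $Z$. For a morphism
$\vp\colon W\to X$ consider the closed subsets
\begin{align*}
D(\vp)&=\{(w,w')\in W\times W : \vp(w)=\vp(w')\},\\
K(\vp)&=\{v\in TZ : d\vp(v)=0\}.
\end{align*}
Thus $\vp$ is injective if and only if $D(\vp)$ is the diagonal, and it is
unramified on $Z$ if and only if $K(\vp)$ is the zero section.
\end{nota}

\begin{defi}\label{adapted}
Let $F\subseteq W$ be a finite set. A $\G_a$-action $U$ with a local slice
$z$ is \emph{adapted} to $(\vp,F)$ if
\begin{enumerate}[(i)]
\item the set
$P=\{(w,w') : \vp(w')\in U.\vp(w),\ \vp(w')\neq\vp(w)\}$ is finite;
\item the set
$V=\{v\in T_wZ : w\in Z,\ d\vp(v)=\de_{\vp(w)}\neq0\}$ is finite;
\item the function $h=\de z$ has no zero on $\vp(F)$.
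\end{enumerate}
\end{defi}

Condition (iii) implies that $\de$ has no zero on $\vp(F)$.

\begin{lem}\label{exists}
For every pair $(\vp,F)$ there is an adapted action.
\end{lem}

\begin{proof}
Take any nontrivial action $U^0$, with velocity field $\de^0$ and local
slice $z^0$. Put
\begin{align*}
R_0&=\{x : (\de^0z^0)(x)=0\}, & N_0&=F,\\
R_1&=\{(x,x')\in M_1 : x'\in U^0.x\}, & N_1&=(W\times W)\setminus D(\vp),\\
R_2&=\{\de^0_x : \de^0_x\ne0\}, & N_2&=TZ\setminus K(\vp),
\end{align*}
and let $\alpha_i\colon N_i\to M_i$ be induced by $\vp$. The sets $R_0$,
$R_1$, $R_2$ have dimensions at most $n-1$, $n+1$, $n$. So the three bounds
in Lemma \ref{kleiman} are at most
$$
-1,\qquad 2\dim W+1-n\le0,\qquad \dim TZ-n\le0 .
$$
For $g$ as in that lemma, the action $U=gU^0g^{-1}$ with the local slice
$z=z^0\circ g^{-1}$ is therefore adapted.
\end{proof}

\begin{prop}\label{monotone}
Let $U$ be adapted to $(\vp,F)$ and let $f\in\cO(W)$. For all but finitely
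many $\lambda\in\kk$ we have
\begin{align*}
D(\vp^{\lambda f})&=\{(w,w')\in D(\vp) :
 (f(w)-f(w'))\,\de_{\vp(w)}=0\},\\
K(\vp^{\lambda f})&=\{v\in K(\vp) : df(v)\,\de_{\vp(w)}=0\},
\end{align*}
where in the second line $w$ is the base point of $v$.
\end{prop}

\begin{proof}
Let $\lambda\ne0$. If $\vp^{\lambda f}(w)=\vp^{\lambda f}(w')$, then
$\vp(w)$ and $\vp(w')$ lie on one orbit, so $(w,w')$ belongs to $D(\vp)$
or to $P$. For a pair in $P$ there is a unique $t$ with
$\vp(w')=u(t).\vp(w)$, and $t\neq0$. This pair lies in
$D(\vp^{\lambda f})$ only if
$$
\lambda\,(f(w)-f(w'))=t,
$$
which holds for at most one $\lambda$. Since $P$ is finite, we may exclude
all these values. A pair in $D(\vp)$ lies in $D(\vp^{\lambda f})$ exactly
when $\vp(w)$ is fixed by $U$ or $f(w)=f(w')$. This proves the first
formula.

The field $\de$ is invariant under its flow. Hence for $v\in T_wZ$
$$
d\vp^{\lambda f}(v)=
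u(\lambda f(w))_*\bigl(d\vp(v)+\lambda\,df(v)\,\de_{\vp(w)}\bigr).
$$
Suppose that this vector vanishes while $d\vp(v)\ne0$. Then $d\vp(v)$ is a
nonzero multiple of $\de_{\vp(w)}$. After rescaling we have $v\in V$ and
$1+\lambda\,df(v)=0$. As $V$ is finite, this excludes only finitely many
further values of $\lambda$. For the remaining ones
$K(\vp^{\lambda f})\subseteq K(\vp)$, and the second formula follows.
\end{proof}

\section{Shears preserving finiteness}\label{sec3}

We keep Notation \ref{setup}.

\begin{defi}
Given $\vp\colon W\to X$ and an action $U$, we call $f\in\cO(W)$
\emph{admissible} if it is integral over the subring $\vp^*(\ker\de)$ of
$\cO(W)$.
\end{defi}

The admissible functions form a $\kk$-algebra. Note that
\begin{equation}\label{invariants}
a\circ\vp^f=a\circ\vp\qquad\text{for all } a\in\ker\de
\text{ and all } f\in\cO(W).
\end{equation}

\begin{prop}\label{proper}
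If $\vp$ is finite and $f$ is admissible, then $\vp^f$ is finite.
\end{prop}

\begin{proof}
We check the valuative criterion of properness. Let $R\supseteq\kk$ be a
valuation ring with fraction field $L$, and let $\eta\in W(L)$ be such
that $x=\vp^f(\eta)$ lies in $X(R)$. By \eqref{invariants},
$a(\vp(\eta))=a(x)\in R$ for every $a\in\ker\de$. Hence $f(\eta)$ is
integral over $R$, and so $f(\eta)\in R$. The group $\G_a(R)$ acts on
$X(R)$, whence
$$
\vp(\eta)=u(-f(\eta)).x\in X(R).
$$
Since $\vp$ is proper, $\eta$ lies in $W(R)$. As $W$ and $X$ are
separated, this shows that $\vp^f$ is proper. Its fibers are complete and
quasi-affine, hence finite. So $\vp^f$ is finite.
\end{proof}

The next proposition supplies enough admissible functions.

\begin{prop}\label{conductor}
Let $\vp\colon W\to X$ be quasi-finite and let $U$ be adapted to
$(\vp,F)$. Then there is an admissible function $c$, without zeros on $F$,
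such that for every $b\in\cO(W)$ the product $c^Nb$ is admissible for all
large $N$.
\end{prop}

\begin{proof}
By \eqref{slice} the fibers of the morphism
$$
\pi\colon X_h=\{h\ne0\}\to X,\qquad \pi(x)=u\bigl(-z(x)/h(x)\bigr).x,
$$
are the $U$-orbits in $X_h$. Choose $a_1,\dots,a_m\in A$ separating the
points of $X$. The functions $a_i\circ\pi$ are invariant elements of
$\cO(X_h)=A[1/h]$, so $h^e\cdot(a_i\circ\pi)\in\ker\de$ for large $e$. Let
$B\subseteq\ker\de$ be the algebra generated by these products and by $h$,
and let $\varrho\colon X\to Q=\Spec B$ be the corresponding morphism. The
fiber of $\varrho$ through a point of $X_h$ is the orbit of that point.

Put $q=\varrho\circ\vp\colon W\to Q$, and let $w\in F$. By (iii) of
Definition \ref{adapted}, the fiber of $q$ through $w$ is
$\vp^{-1}(U.\vp(w))$. It consists of the finite set $\vp^{-1}(\vp(w))$ and
of the points $w'$ with $(w,w')\in P$. So it is finite by (i), and $q$ is
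quasi-finite at the points of $F$.

Let $C$ be the integral closure of the image of $B$ in $\cO(W)$. All its
elements are admissible. Let $j\colon W\to\Spec C$ be the natural
morphism. We apply Zariski's Main Theorem \cite[Tag 03GW]{St} to the
separated morphism of finite type $q$. It gives an open set
$O\subseteq\Spec C$ such that $j^{-1}(O)$ is the quasi-finite locus of $q$
and $j^{-1}(O)\to O$ is an isomorphism. The finite set $j(F)$ lies in $O$,
so by prime avoidance there is $c\in C$ with
$j(F)\subseteq\{c\ne0\}\subseteq O$. Then $j$ identifies the principal
open subsets defined by $c$ in $W$ and in $\Spec C$. Hence
$$
\cO(W)[1/c]=C[1/c],
$$
which is the assertion.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\subsection{Removing double points and ramification}

\begin{prop}\label{induction}
Let $Z\subseteq W$ be as in Notation \ref{setup}. Let $\vp\colon W\to X$ be
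a morphism which restricts to a closed embedding on a closed subscheme
$Z_0\subseteq W$. Then there is $\psi\sim_{Z_0}\vp$ which is injective on
$W$ and unramified on $Z$. If $\vp$ is finite, then $\psi$ can be chosen
finite.
\end{prop}

\begin{proof}
Suppose that $\vp$ is not injective, or is ramified somewhere on $Z$. We
construct a shear $\vp'$ of $\vp$ relative to $Z_0$, finite if $\vp$ is,
such that
\begin{equation}\label{decrease}
D(\vp')\subseteq D(\vp)\quad\text{and}\quad K(\vp')\subseteq K(\vp),
\end{equation}
with at least one inclusion strict. Since $W\times W$ and $TZ$ are
Noetherian, repeating this step finitely many times proves the
proposition. We use that every coherent ideal sheaf on the quasi-affine
variety $W$ is generated by its global sections.

\emph{Case 1: $\vp(w)=\vp(w')$ for two distinct points $w,w'$.} They do
not both lie in $Z_0$; say $w'\notin Z_0$. Put $F=\{w,w'\}$. Choose $b$ in
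the ideal of $Z_0$ with $b(w)=0$ and $b(w')\ne0$.

\emph{Case 2: $d\vp(v)=0$ for a nonzero vector $v\in T_wZ$.} Put
$F=\{w\}$. The vector $v$ is not tangent to the subscheme $Z_0\cup\{w\}$,
because $\vp|Z_0$ is an embedding. So we can choose $b$ in the ideal of
$Z_0$ with $b(w)=0$ and $db(v)\ne0$.

In either case take an action $U$ adapted to $(\vp,F)$, using Lemma
\ref{exists}. If $\vp$ is not finite, put $f=b$. If $\vp$ is finite, put
$f=c^Nb$ as in Proposition \ref{conductor}, so that $f$ is admissible. The
function $f$ lies in the ideal of $Z_0$. Since $c$ has no zero on $F$ and
$b(w)=0$, we have $f(w)=0\ne f(w')$ in Case 1, and $df(v)\neq0$ in Case 2.
Moreover $\de_{\vp(w)}\ne0$.

Let $\vp'=\vp^{\lambda f}$ with $\lambda$ general. Proposition
\ref{monotone} gives \eqref{decrease}. It also shows that
$(w,w')\notin D(\vp')$ in Case 1 and $v\notin K(\vp')$ in Case 2. If $\vp$
is finite, then so is $\vp'$ by Proposition \ref{proper}.
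\end{proof}

\subsection{Proofs of the theorems}
Recall that a finite, injective and unramified morphism of varieties is a
closed embedding.

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) is Proposition \ref{induction} with $W=Z$. We prove (a).

\emph{Step 1.} By Proposition \ref{induction} with $W=Z$ we may assume
that $\vp$ is injective, and in particular quasi-finite.

\emph{Step 2.} By Zariski's Main Theorem \cite[Tag 05K0]{St}, $\vp$ factors
as an open embedding $Z\hookrightarrow W$ followed by a finite morphism
$\bar\vp\colon W\to X$. Replacing $W$ by the reduced closure of $Z$, we
may assume that $W$ is a variety in which $Z$ is dense. Then
$\dim W=\dim Z$ and $\dim(W\setminus Z)<\dim Z$. Being finite over $X$,
the variety $W$ is quasi-affine. The subscheme $Z_0$ is proper over $X$,
so it is closed in $W$.

\emph{Step 3.} By Proposition \ref{induction} there is a finite morphism
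$\bar\psi\sim_{Z_0}\bar\vp$ which is injective on $W$ and unramified on
$Z$. Put $\psi=\bar\psi|Z$ and $S=\bar\psi(W\setminus Z)$. Then
$\psi\sim_{Z_0}\vp$, the set $S$ is closed, and $\dim S<\dim Z$. As
$\bar\psi$ is injective on all of $W$, we have
$\bar\psi^{-1}(X\setminus S)=Z$. Hence $\psi\colon Z\to X\setminus S$ is
finite, injective and unramified.
\end{proof}

\begin{cor}\label{criterion}
If there is a finite morphism $\A^m\to X$, then every affine variety $Z$
with $\dim Z\le m$ and $\ED(Z)\le n$ admits a closed embedding into $X$.
In particular, $X$ is universal if and only if there is a finite morphism
$\A^d\to X$ with $d=\lfloor(n-1)/2\rfloor$.
\end{cor}

\begin{proof}
Noether normalization gives a finite morphism $Z\to\A^m$, and hence a
finite morphism $Z\to X$. Now apply Theorem \ref{main}(b). For the last
assertion note that $\ED(Z)\le n$ forces $\dim Z\le d$, and that
$\ED(\A^d)=2d+1\le n$.
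\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
Put $d=\lfloor(n-1)/2\rfloor$. If $n\le4$ then $d\le1$. A nontrivial
$\G_a$-orbit gives a morphism $\A^1\to X$ on which some regular function of
$X$ is nonconstant. This morphism is finite, so $X$ is universal by
Corollary \ref{criterion}.

In general apply Theorem \ref{main}(a) to a constant morphism
$\A^d\to X$. We get a closed set $S$ with $\dim S\le d-1\le(n-3)/2$ and a
closed embedding $\A^d\hookrightarrow X\setminus S$. By Theorem
\ref{known}(b) the smooth quasi-affine variety $X\setminus S$ is flexible.
So Corollary \ref{criterion} applies to it, and $X\setminus S$ is
universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $F\subseteq Z$ be finite. By Proposition \ref{induction} there is an
injective morphism $\vp\colon Z\to X$. Choose an action $U$ with a local
slice $z$ adapted to $(\vp,F)$, and let $c$ be as in Proposition
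\ref{conductor} for $W=Z$. Put
$$
p=c\cdot(h\circ\vp),\qquad Z'=\{p\ne0\},\qquad
f=\frac{1/p-z\circ\vp}{h\circ\vp}\in\cO(Z').
$$
Then $F\subseteq Z'$. Let $\psi\colon Z'\to X$ be the shear of $\vp|Z'$
with time $f$. By \eqref{slice} we have $z\circ\psi=1/p$. Together with
\eqref{invariants} this shows that the ring $\psi^*A$ contains $1/p$ and
$\vp^*(\ker\de)$.

By Proposition \ref{conductor}, $\cO(Z')=\cO(Z)[1/p]$ is generated by
$1/p$ and by admissible functions on $Z$. Hence $\cO(Z')$ is integral over
$\psi^*A$. The valuative criterion shows that $\psi$ is proper, and so it
is finite. Since $\ED(Z')\le\ED(Z)$, Theorem \ref{main}(b) turns $\psi$
into a closed embedding.
\end{proof}

\subsection{Complements and the remaining question}

\begin{cor}
\begin{enumerate}[(a)]
\item Every closed subset $Y\subseteq X$ of codimension $\ge2$ lies in a
closed subset $Y'$ with $\dim(Y'\setminus Y)\le(n-3)/2$ such that
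$X\setminus Y'$ is universal.
\item The variety $X$ is the union of two isomorphic open subsets which are
flexible and universal.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) apply Theorem \ref{thm0} to $X\setminus Y$, which is flexible by
Theorem \ref{known}(b). For (b) take $S$ as in Theorem \ref{thm0}. Since
$2\dim S<n$, Lemma \ref{kleiman} gives $g\in G$ with
$S\cap g.S=\varnothing$. The complements of $S$ and of $g.S$ cover $X$.
\end{proof}

\begin{exa}
Orbits of unipotent groups on quasi-affine varieties are closed and
isomorphic to affine spaces. So by Corollary \ref{criterion}, $X$ is
universal if a unipotent algebraic group acts on it with an orbit of
dimension at least $\lfloor(n-1)/2\rfloor$.

Consider for instance the complex Calogero--Moser space of conjugacy
classes of pairs $(M,N)$ of $m\times m$ matrices such that $[M,N]+I$ has
rank one. It is smooth, irreducible and affine of dimension $2m$
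\cite{Wi}. The transformations $(M,N+p(M))$ and $(M+p(N),N)$, with $p$ a
polynomial, generate a transitive group \cite{BW}, so it is flexible. The
transformations of the first kind with $\deg p<m$ form a vector group,
which shifts $\tr(M^jN)$ by $\tr(M^jp(M))$. By Vandermonde's determinant it
acts freely wherever $M$ has distinct eigenvalues. Hence the
Calogero--Moser spaces are universal.
\end{exa}

\begin{rem}\label{purity}
Let $d=\lfloor(n-1)/2\rfloor\ge2$, and suppose that $X\setminus S$ is
universal for a closed set $S$ with $\dim S<d-1$. Choose a closed
subvariety $Z\cong\A^d$ of $X\setminus S$, and let $\bar Z$ be its closure
in $X$. Then $\bar Z\setminus Z\subseteq S$ has codimension at least two
in $\bar Z$. The complement of a dense affine open subset of a variety is
empty or of pure codimension one. Hence $Z=\bar Z$, and $X$ is universal
by Corollary \ref{criterion}.
\end{rem}

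By Corollary \ref{criterion}, what remains of Kaliman's question is a
problem about a single source and about properness alone.

\begin{ques}
Does every smooth flexible quasi-affine variety of dimension $n\ge5$
receive a finite morphism from $\A^{\lfloor(n-1)/2\rfloor}$?
\end{ques}

\begin{thebibliography}{AFKKZ}

\bibitem[AFRW]{AFRW} R.~Andrist, F.~Forstneri\v c, T.~Ritter, E.~F.~Wold,
\emph{Proper holomorphic embeddings into Stein manifolds with the density
property}, J. Anal. Math. 130 (2016), 135--150.

\bibitem[AFKKZ]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman,
F.~Kutzschebauch, M.~Zaidenberg, \emph{Flexible varieties and automorphism
groups}, Duke Math. J. 162 (2013), 767--823.

\bibitem[AKZ]{AKZ} I.~Arzhantsev, K.~Kuyumzhiyan, M.~Zaidenberg,
\emph{Flag varieties, toric varieties, and suspensions: three instances of
infinite transitivity}, Sb. Math. 203 (2012), 923--949.

\bibitem[BW]{BW} Yu.~Berest, G.~Wilson, \emph{Automorphisms and ideals of
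the Weyl algebra}, Math. Ann. 318 (2000), 127--147.

\bibitem[FS]{FS} P.~Feller, I.~van Santen, \emph{Existence of embeddings
of smooth varieties into linear algebraic groups}, J. Algebraic Geom. 32
(2023), 729--786.

\bibitem[FKZ]{FKZ} H.~Flenner, S.~Kaliman, M.~Zaidenberg, \emph{A
Gromov--Winkelmann type theorem for flexible varieties}, J. Eur. Math.
Soc. 18 (2016), 2483--2510.

\bibitem[Ho]{Ho} A.~Holme, \emph{Embedding-obstruction for singular
algebraic varieties in $\mathbb{P}^N$}, Acta Math. 135 (1975), 155--185.

\bibitem[Ka1]{Ka1} S.~Kaliman, \emph{Extensions of isomorphisms between
affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc.
Amer. Math. Soc. 113 (1991), 325--334.

\bibitem[Ka2]{Ka2} S.~Kaliman, \emph{Extensions of isomorphisms of
subvarieties in flexible varieties}, Transform. Groups 25 (2020),
517--575.

\bibitem[Ka3]{Ka3} S.~Kaliman, \emph{Lines in affine simplicial toric
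varieties}, arXiv:2102.07170.

\bibitem[Ka4]{Ka4} S.~Kaliman, \emph{Holme type theorem for special linear
groups}, arXiv:2104.09550.

\bibitem[Ka5]{Ka5} S.~Kaliman, \emph{Embedding theorems for flexible
varieties}, Michigan Math. J. (2024), doi:10.1307/mmj/20226268;
arXiv:2207.08639.

\bibitem[Ku]{Ku} Y.~Kusakabe, \emph{Thom's jet transversality theorem for
regular maps}, J. Geom. Anal. 31 (2021), 6031--6041.

\bibitem[Sr]{Sr} V.~Srinivas, \emph{On the embedding dimension of an
affine variety}, Math. Ann. 289 (1991), 125--132.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Wi]{Wi} G.~Wilson, \emph{Collisions of Calogero--Moser particles
and an adelic Grassmannian}, Invent. Math. 133 (1998), 1--41.

\end{thebibliography}

\end{document}
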